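# Phase Diagram for Axial Segregation of Granular Mixtures in a Rapidly Rotating Drum

Claude

*Autonomous unpublished manuscript*

**Abstract**

We obtain the fast-rotation phase diagram of the Puri–Hayakawa model for rough and smooth grains in a rotating drum. Axial bands minimize the free energy in exactly two intervals of composition. One comes from the collapse of the rough core, and the other from a first-order transition of the smooth layer at the wall. We find the asymptotic ends of both intervals, and sharp thresholds for linear instability inside them. We also prove that banding is re-entrant in the rotation frequency for the mixture simulated by Puri and Hayakawa.

# 1 Introduction

Granular mixtures often unmix when they flow. In a horizontal rotating drum, one species quickly gathers in a radial core, and this state may later break into axial bands [1, 2]. Whether it does so depends on the rotation frequency and the composition. Experiments have produced a phase diagram with a region resembling a miscibility gap [3].

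Several explanations have been proposed. Early continuum theories describe the axial coordinate alone [1, 4]. Recent particle simulations of size-bidisperse mixtures find a Rayleigh–Taylor instability of the radially segregated state [5]. Puri and Hayakawa (PH) [6, 7] introduced a two-dimensional model which contains both stages of segregation for rough (sand) and smooth (glass) grains.

PH found the radial profile to second order in the rotational drive $a$, and gave a necessary condition for its axial instability. For equal mixtures, they reported bands at moderate $a$ but not at large $a$. They left the stability problem and the phase diagram open. To our knowledge, neither has been solved since.

Here we solve both problems asymptotically for large $a$, at any drum radius $R$ and friction contrast $b$. Let $c$ be the sand fraction and $\Lambda=aR^4$. Our results are as follows:

(a) There are exactly two intervals of $c$ in which the equilibrium of a long drum is banded. The first ends at $c\simeq(3\pi/8)^{1/3}\Lambda^{-1/6}$. The second lies at $1-c\sim\Lambda^{-1/3}$, and has no counterpart in the analysis of PH.

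(b) Each interval contains a window of linear instability. The first window ends at $c\simeq(\pi/2)\Lambda^{-1/2}$. The second is approximately $0.73<(2\Lambda)^{1/3}(1-c)<1.20$.

(c) The equal mixture simulated by PH is stable for $a\le0.009$, unstable at $a=0.03$, and stable again for all large $a$.

The general criteria of Sec. 2 use standard ideas. A related stability analysis for liquid ridges appears in Ref. [8]. Our wall transition resembles prewetting [9], which is known to produce two lateral miscibility gaps in films with selective walls [10]. In the present model, however, the walls are neutral. We also use the double-obstacle limit of the logarithmic free energy [11], Modica's bound on interfacial energy [12], and monotone rearrangement [13].

Section 2 sets up the model and the stability criteria. Section 3 states and proves the phase diagram, and Sec. 4 discusses it. Two explicit calculations are given in Appendix A.

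# 2 Model and Criteria for Axial Segregation

## 2.1 Model and Free Energy

Let $|x|\le R$ be the radial coordinate, and let the axial coordinate $y$ have period $L$. In terms of the local sand fraction $\phi=(1+\psi)/2$, Eqs. (21)–(23) of Ref. [6] read

$$\partial_t\phi=\nabla\cdot(M\nabla\mu),\qquad M=4\phi(1-\phi),\qquad \mu=-\nabla^2\phi+W'(\phi)-V\phi, \tag{1}$$

with $\partial_x\phi=\partial_x\mu=0$ at $x=\pm R$. Here

$$V=a(R^2-x^2),\qquad W=\tfrac14[\phi\ln\phi+(1-\phi)\ln(1-\phi)]+\tfrac b2\phi(1-\phi). \tag{2}$$

The drive $a>0$ is proportional to the rotation frequency, and $b\ge0$. We write $A=aR^2$, and note that $W''=1/[4\phi(1-\phi)]-b\ge1-b$.

Equation (1) conserves the mean $c$ of $\phi$ and decreases the free energy

$$F=\iint\left[\tfrac12|\nabla\phi|^2+W(\phi)-\tfrac12V\phi^2\right]dx\,dy.$$

## 2.2 Static Radial Solutions and Linear Stability Analysis

A *core profile* is a static solution which is independent of $y$, even in $x$, and nonincreasing in $|x|$. With $p=-\mu$, it satisfies $0<\phi<1$ and

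$$\phi''=W'(\phi)+p-V\phi,\qquad \phi'(0)=\phi'(R)=0. \tag{3}$$

A perturbation $z(x)e^{iky+\gamma t}$ obeys $\gamma z=-B_k(H+k^2)z$, where

$$H=-\partial_x^2+W''(\phi)-V,\qquad B_k=-\partial_xM\partial_x+k^2M,$$

both with Neumann conditions. For $k\neq0$, $B_k$ is positive definite. Thus the growth rates are real, and the largest is

$$\gamma=-\min_z\frac{\langle z,(H+k^2)z\rangle}{\langle z,B_k^{-1}z\rangle}.$$

Let $\lambda$ be the lowest eigenvalue of $H$. Its eigenfunction is even, so we can work on $[0,R]$. A wavenumber $k\ne0$ grows **if and only if** $k^2<-\lambda$. The same formula, restricted to zero-mean $z$, excludes growth at $k=0$ when $\lambda\ge0$. We therefore call a profile *stable* if $\lambda\ge0$ and *unstable* otherwise.

We need two identities. The slope $w=-\phi'\ge0$ vanishes at both ends and satisfies $Hw=2ax\phi$. Pairing this with the ground state $z>0$ gives

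$$\lambda\int_0^R zw\,dx=2a\int_0^Rx\phi z\,dx-z(0)|\phi''(0)|-z(R)|\phi''(R)|. \tag{4}$$

The two negative terms identify the centre and the wall as the possible sources of instability. Next, put $m=\phi(0)$. Multiplying Eq. (3) by $\phi'$ and integrating gives

$$a\int_0^Rx\phi^2dx=\tfrac12Am^2-\int_{\phi(R)}^m[W'(t)+p]\,dt. \tag{5}$$

Finally, $\phi''(0)\le0\le\phi''(R)$, so

$$W'(m)+p\le Am,\qquad W'(\phi(R))+p\ge0. \tag{6}$$

Since $W''\ge-b$, it follows that

$$-b\le W'(t)+p\le Am+b\quad\text{for }\phi(R)\le t\le m,\qquad |\phi''|\le A+b. \tag{7}$$

## 2.3 Axial Coexistence

For $\phi\in H^1(0,R)$ with values in $[0,1]$, define

$$\Omega_p[\phi]=\int_0^R\left[\tfrac12\phi'^2+W(\phi)-\tfrac12V\phi^2+p\phi\right]dx.$$

**Lemma 1.** *Minimizers of $\Omega_p$ exist and are stable core profiles. They decrease pointwise as $p$ increases. Distinct minimizers at the same $p$ are strictly ordered.*

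*Proof.* Existence follows by the direct method. Since $W'$ diverges at $0$ and $1$, truncating values very close to these limits lowers $\Omega_p$. Minimizers therefore solve Eq. (3), and their second variation gives $\lambda\ge0$. Decreasing rearrangement does not raise the gradient term [13]. It strictly raises $\int V\phi^2$ unless $\phi$ is already nonincreasing.

For minimizers $\phi,\tilde\phi$ at $p\le\tilde p$, we have

$$\Omega_p[\max(\phi,\tilde\phi)]+\Omega_{\tilde p}[\min(\phi,\tilde\phi)]=\Omega_p[\phi]+\Omega_{\tilde p}[\tilde\phi]-(\tilde p-p)\int(\tilde\phi-\phi)_+dx.$$

If $p<\tilde p$, this forces $\tilde\phi\le\phi$. If $p=\tilde p$, the maximum is itself a minimizer and hence smooth. The two profiles are then tangent wherever they meet, so they coincide or never meet. ∎

Minimizing at fixed mean shows in the same way that core profiles exist for every $c\in(0,1)$. In that case, the mass removed by truncation is restored where $0<\phi<1$.

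Limits of minimizers are minimizers, and their means tend to $0$ and $1$ as $p\to+\infty$ and $-\infty$. Let $\mathcal B$ be the set of $c\in(0,1)$ which are not the mean of a minimizer for any $p$. By Lemma 1, each $c\in\mathcal B$ lies between the means of two minimizers with a common $p$.

**Proposition 1.** *If $c\notin\mathcal B$, a stable core profile is the unique minimizer of $F$ at composition $c$, for every $L$. If $c\in\mathcal B$ and $L$ is large, every minimizer of $F$ depends on $y$. Its cross-sections lie within any given distance of the coexisting profiles, except on a length bounded independently of $L$.*

*Proof.* Choose the $p$ corresponding to $c$, and consider

$$\Delta=F+p\iint\phi\,dx\,dy-2L\min\Omega_p.$$

This is $\frac12\iint(\partial_y\phi)^2$ plus the $y$-integral of the nonnegative excesses of $\Omega_p$ on the two halves of each cross-section. Both excesses vanish only for the even extension of a minimizer, because ordered minimizers cannot meet at $x=0$. This proves the first claim.

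For $c\in\mathcal B$, join bands of the two coexisting profiles by ramps of unit length, choosing the band lengths to give mean $c$. Then $\Delta$ is bounded independently of $L$. By compactness, a cross-section at a fixed sup-norm distance from all minimizers has excess bounded below by a positive constant. Such cross-sections therefore occupy a bounded length in any minimizer of $F$. They fill the whole drum in a $y$-independent state of mean $c$. ∎

We call $\mathcal B$ the *banding set*.

## 2.4 Wall Layers

The following problem will describe the region near the wall. A *wall layer* is a nondecreasing $C^1$ function $\Phi:[0,\infty)\to[0,1]$, equal to $1$ precisely on a half-line $[\ell,\infty)$, such that

$$\Phi''+\xi\Phi=P\quad\text{where }0<\Phi<1,\qquad \Phi'(0)=0. \tag{8}$$

Its glass content is $N=\int_0^\infty(1-\Phi)\,d\xi$. We include $\Phi\equiv1$, with $\ell=P=0$.

Define the Airy-type functions $u$ and $v$ by

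$$u''+\xi u=0,\qquad v''+\xi v=1,\qquad u(0)=1,\quad u'(0)=v(0)=v'(0)=0.$$

Let $\ell_0$ and $\ell_1$ be the first positive zeros of $u$ and $v'$, respectively. Appendix A.1 proves the following result.

**Lemma 2.** *All wall layers belong to one family $\Phi_N$, $N\ge0$, with $P=\Pi(N)$. There are constants $0<N_0<N_1$ such that:*

*(i) For $N<N_1$, we have $\Phi_N(0)>0$. Here $\ell$ increases with $N$, reaching $\ell_0$ at $N_0$ and $\ell_1$ at $N_1$.*

*(ii) For $N>N_1$, $\Phi_N$ vanishes on an interval $[0,\tau]$ with $\tau>0$.*

*(iii) $\Pi$ is positive for $N>0$. It increases on $[0,N_0]$, decreases on $[N_0,N_1]$, and then increases to infinity.*

*(iv) For any constant $P$,*

$$J_P(N):=\int_0^\infty\left[\tfrac12\Phi_N'^2+\tfrac12\xi(1-\Phi_N^2)-P(1-\Phi_N)\right]d\xi=\int_0^N[\Pi(N')-P]\,dN'.$$

By (iii) and (iv), the equal-area rule defines a unique $P_*$ at which $J_P$ has two minimizers. They satisfy $0<N_-<N_0<N_1<N_+$. For $P<P_*$ the minimizer lies below $N_-$, and for $P>P_*$ it lies above $N_+$.

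# 3 Analytical Results for Fast Rotation

## 3.1 Phase Diagram

We fix $b$ and $R$, let $a\to\infty$, and set $n=(2\Lambda)^{1/3}(1-c)$.

**Theorem 1 (linear stability).** *For each $\delta>0$ there is a constant $C$ such that, for all large $a$, every core profile obeys the following table.*

| Case | Composition | Profile |
|---|---|---|
| (i) | $c\le C^{-1}A^{-3/2}$ | stable |
| (ii) | $C/A\le c\le(\pi/2-\delta)\Lambda^{-1/2}$ | unstable |
| (iii) | $c\ge(\pi/2+\delta)\Lambda^{-1/2}$ and $n\ge N_1+\delta$ | stable |
| (iv) | $N_0+\delta\le n\le N_1-\delta$ | unstable |
| (v) | $n\le N_0-\delta$ | stable |

**Theorem 2 (banding set).** *For all large $a$, the set $\mathcal B$ consists of exactly two intervals, $(c_1,c_2)$ and $(c_3,c_4)$. Their endpoints satisfy*

$$\ln c_1\sim-2A,\qquad c_2\sim(3\pi/8)^{1/3}\Lambda^{-1/6},$$

$$1-c_3\sim N_+(2\Lambda)^{-1/3},\qquad 1-c_4\sim N_-(2\Lambda)^{-1/3},$$

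*where $\sim$ means that the ratio tends to one.*

In the proofs we consider arbitrary sequences of profiles with $a\to\infty$, and pass to subsequences freely. The uniform statements then follow by contradiction. We use the abbreviations

$$\eta=A^{-2},\qquad d=A^{-3/4},\qquad K=A/\sqrt5,\qquad \kappa=(2aR)^{1/3},$$

so that $n=\kappa R(1-c)$. For large $a$,

$$W'\ge-\ln A\ \text{ on }[\eta,1),\qquad W'\le\ln A\ \text{ on }(0,1-\eta]. \tag{9}$$

Moreover, $W''(\phi)-V\ge K^2$ whenever $\phi\le\eta$ or $\phi\ge1-\eta$.

## 3.2 Saturated Profiles

Fix $\bar\ell\in(0,\ell_0)$. We single out three classes of core profiles:

- **Class I:** $\phi\le\eta$ everywhere.
- **Class II:** $\phi\ge1-\eta$ on $[0,d]$, and $\phi\le\eta$ on $[R-d,R]$.
- **Class III:** $\phi\ge1-\eta$ on $[0,R-\bar\ell/\kappa]$.

**Lemma 3.** *For large $a$, profiles in these classes have $\lambda>0$. No class contains two strictly ordered profiles with the same $p$.*

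*Proof.* Suppose otherwise. Let $z>0$ be a ground state with $\lambda\le0$, or the difference $\phi-\tilde\phi$ of two ordered profiles. In either case $z'(0)=z'(R)=0$ and $z''\ge Uz$. Here $U\ge-b-V$ everywhere, and $U\ge K^2$ on the saturated intervals. For class I this is already impossible.

For class III, comparison with $\cosh Kx$ gives $z'/z\ge K/2$ at $x=R-\bar\ell/\kappa$. In the variable $\xi=\kappa(R-x)$, we have $z_{\xi\xi}\ge-(\xi+b/\kappa^2)z$. Since $u>0$ on $[0,\bar\ell]$, Sturm comparison from the wall gives $z'/z=O(\kappa)$ at the same point. This contradicts $K/\kappa\to\infty$.

For class II, we have

$$a\int_0^Rx\phi z\,dx\le(A+b)[z(0)+z(R)]. \tag{10}$$

For a ground state, this follows from Eqs. (4) and (7). For a difference, subtract the two copies of Eq. (5) and use Eq. (7).

We now bound the left side from below on two intervals. On $[d/2,d]$, we have $\phi\ge1/2$ and $z\ge z(0)\cosh(Kd/2)$. Next, let $\phi(x_*)=\eta$, so that $d\le x_*\le R-d$. Put $h=\eta/[2(A+b)R]$, which is less than $d/2$. Since $|\phi'|\le(A+b)R$, we have $\phi\ge\eta/2$ on $[x_*,x_*+h]$. On this interval $z\ge z(R)\cosh(Kd/2)$.

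The factor $\cosh(Kd/2)=\cosh(A^{1/4}/2\sqrt5)$ exceeds every power of $A$. This contradicts Eq. (10). ∎

## 3.3 Profile near the Centre

Let $x_0$ be the last point at which $\phi\ge1-\eta$, with $x_0=0$ if there is none.

**Lemma 4.** *Suppose that $Am\to\infty$ and $\sqrt A\,x_0\to r<\infty$. Then $\Psi(s)=\phi(s/\sqrt A)/m$ converges locally in $C^1$. The limit equals $1$ on $[0,r]$, equals $\cos^2[(s-r)/2]$ on $[r,r+\pi]$, and vanishes thereafter. Furthermore,*

$$c\Lambda^{1/2}=m\,[r+\pi/2+o(1)]+O(A^{-1/2}). \tag{11}$$

*Proof.* We have

$$\Psi''=\frac{W'(\phi)+p}{Am}-\frac VA\Psi,$$

which is bounded by Eq. (7). Thus $\Psi$ has a local $C^1$ limit.

For fixed $\epsilon>0$ and $\epsilon m\le t\le\min(m,1-\eta)$, we have $W'(t)-W'(m/2)=o(Am)$. Indeed, the difference is $O(1)$ if $m\le1/2$, and $O(\ln A)$ otherwise. By Eq. (7), we may therefore assume that $[W'(m/2)+p]/(Am)\to\beta$.

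For $s>r$, the limit equals $\beta+(1-\beta)\cos(s-r)$ as long as it is positive. It must be nonnegative, nonincreasing and $C^1$. This leaves only $\beta=1/2$ or $\beta=1$.

Suppose that $\beta=1$. Then $W'+p\ge(1-o(1))Am$ on $[m/4,m]$. If $\phi(R)\ge m/4$, we get $\phi''\ge Am/3$ on $[R/\sqrt2,R]$. The profile would then vary by more than $m$. If $\phi(R)<m/4$, the right side of Eq. (5) is at most $(-1/4+o(1))Am^2$, whereas the left side is positive. Hence $\beta=1/2$.

It remains to bound the tail. Let $x_1=(r+\pi+\epsilon)/\sqrt A$. If $W'(\phi(x_1))+p\ge Am/4$, then $\Psi''\ge1/4-o(1)$ on $[r+\pi,r+\pi+\epsilon]$. This contradicts $C^1$ convergence to zero there. Hence

$$W'(\phi(x_1))\le W'(m/2)-(1/4+o(1))Am.$$

The logarithm in $W'$ now gives $\phi(x_1)\le me^{-Am/2}\le1/A$. Integrating the limit up to $x_1$, and using this bound beyond it, yields Eq. (11). ∎

Since $m\ge c$, Lemma 4 has the following consequence:

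$$c\Lambda^{1/2}\ge\pi/2+\delta\quad\Longrightarrow\quad\phi\ge1-\eta\ \text{ on }[0,d]\ \text{ for large }a. \tag{12}$$

Otherwise $r=0$ along a sequence, in contradiction with Eq. (11).

## 3.4 Profile near the Wall

Set $\Phi(\xi)=\phi(R-\xi/\kappa)$ and $P=p/\kappa^2$. Equation (3) becomes

$$\Phi''=P-V_\kappa\Phi+\kappa^{-2}W'(\Phi),\qquad V_\kappa=\xi\left(1-\frac{\xi}{2\kappa R}\right). \tag{13}$$

By Eq. (9), the last term is at least $-o(1)$ where $\Phi\ge\eta$, and at most $o(1)$ where $\Phi\le1-\eta$.

**Lemma 5.** *Suppose that $\phi\ge1-\eta$ on $[0,d]$. Along a subsequence, one of the following holds.*

*(a) $p<-\ln A$, $\phi\ge1-\eta$ everywhere, and $n\to0$.*

*(b) $P\to\infty$, $n\to\infty$, and $\phi$ is in class II.*

*(c) For some $N\ge0$, we have $\Phi\to\Phi_N$ locally in $C^1$, $P\to\Pi(N)$, and $n\to N$. For each $\epsilon>0$, eventually $\Phi\ge1-\eta$ on $\xi\ge\ell+\epsilon$. If $N>N_1$, then $\phi$ is in class II.*

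*Proof.* If $p<-\ln A$, Eqs. (6) and (9) give (a).

Suppose that $P\to\infty$ and $\Phi(T)>\eta$ for a fixed $T$. Then $\Phi''\to\infty$ on $[T,T+1]$, which is impossible because $\Phi'\ge0$ and $\Phi<1$. As $T$ is arbitrary and $\kappa d\to0$, this gives (b).

In the remaining case, $P$ tends to a finite nonnegative limit, which we also denote by $P$. Put $g=\kappa^{-2}(W'(\Phi)+p)$. By Eq. (7), $g\ge-o(1)$. Also, $g$ can decrease by at most $b/\kappa^2$ as $\xi$ increases. If $g(\xi)\ge\xi+4$, then $\Phi''\ge3-o(1)$ on $[\xi,\xi+1]$, and $\Phi$ would rise by more than one. Thus $\Phi''$ is locally bounded. We obtain a nondecreasing $C^1$ limit $\Phi_\infty$ which satisfies Eq. (8).

Equation (5) gives $a\int x(1-\phi^2)dx\le|p|+O(1)$. After rescaling, Fatou's lemma shows that $\int(1-\Phi_\infty^2)d\xi<\infty$, so $\Phi_\infty\to1$ at infinity. Where $0<\Phi_\infty<1$, the slope $w=\Phi_\infty'\ge0$ obeys $w''+\xi w=-\Phi_\infty<0$. Sturm comparison excludes this on a half-line. Hence $\Phi_\infty$ reaches $1$ at a finite $\ell$.

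On $\xi>\ell$, the inequality $\Phi''\ge P-\xi-o(1)$ implies $P\le\ell$. In particular $P=0$ if $\ell=0$. By Lemma 2, $\Phi_\infty=\Phi_N$ for some $N$.

If $\Phi(\ell+\epsilon)<1-\eta$, Eq. (13) gives $\Phi''\le-\epsilon/2+o(1)$ on $[\ell+\epsilon/2,\ell+\epsilon]$. This contradicts $C^1$ convergence to a constant. The claimed saturation follows, and $n\to N$ because $\eta\kappa R\to0$.

Finally, let $N>N_1$. If $\Phi(\tau/2)>\eta$, then $\Phi''\ge P-o(1)$ on $[\tau/2,\tau]$, with $P>0$. This is again a contradiction, so $\phi$ is in class II. ∎

## 3.5 Proof of Theorem 1

(i) If $m\le1/[4(A+b)]$, then $W''-V\ge0$ and the profile is stable. Otherwise, Eq. (7) bounds $\Psi''$ uniformly, so $\Psi\ge1/2$ on an interval of fixed length. Then $c$ is at least a constant times $A^{-3/2}$.

(ii) Consider a sequence with $cA\to\infty$ and $c\Lambda^{1/2}\le\pi/2-\delta$. Since $m\ge c$ and $(1-\eta)x_0\le cR$, Lemma 4 applies. Equation (11) gives $\limsup m<1$, so $r=0$. Consequently $W''(\phi)/A\to0$ uniformly on $0\le s\le\pi-\epsilon$. Taking the trial function $\cos[\pi s/2(\pi-\epsilon)]$ on this interval, and then letting $\epsilon\to0$, gives

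$$\lambda\le-(3/4-o(1))A<0.$$

In the remaining cases, Eq. (12) allows us to apply Lemma 5.

(iii) The profile is in class II, so it is stable by Lemma 3.

(iv) The limit $\Phi_N$ has $\ell>\ell_0$, and $0<\Phi_N<1$ on $[0,\ell)$. Choose $\ell'\in(\ell_0,\ell)$. Consider $-\partial_\xi^2-\xi$ on $(0,\ell')$, with a Neumann condition at $0$ and a Dirichlet condition at $\ell'$. Its lowest eigenvalue is negative, since it would vanish for $\ell'=\ell_0$. As $W''(\Phi)$ is bounded on this interval, the eigenfunction shows that $\limsup\lambda/\kappa^2<0$.

(v) The profile is in class III for a suitable $\bar\ell<\ell_0$, so it is stable by Lemma 3. ∎

## 3.6 Proof of Theorem 2

We first locate the transition at the centre. Define

$$\Sigma=\frac{\pi\sqrt A}{8},\qquad X=\left(\frac{3\Sigma}{a}\right)^{1/3},\qquad p=\frac A2-\frac{\theta aX^2}{2}.$$

Then $X/R=(3\pi/8)^{1/3}\Lambda^{-1/6}$. As $W$ is bounded,

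$$\frac{\Omega_p}{\Sigma}=\frac1{2\Sigma}\int_0^R\left[\phi'^2+V\phi(1-\phi)\right]dx+\frac32\int_0^{R/X}(s^2-\theta)\,\phi(Xs)\,ds+o(1). \tag{14}$$

Let $\theta$ converge in $[0,2]$. As trial states, take $\phi=0$, or a pure core of radius $\sqrt\theta X$ terminated by $\cos^2[\sqrt A(x-\sqrt\theta X)/2]$. They give

$$\min\Omega_p/\Sigma\le\min\{0,\,1-\theta^{3/2}\}+o(1). \tag{15}$$

A class I profile has $\Omega_p\ge-O(1)$. It can therefore be a minimizer only if $\theta\le1+o(1)$.

Now consider minimizers with $m>\eta$. Equations (6) and (9) give $m\ge1/3$. By Eqs. (14) and (15),

$$\int(s^2-\theta)_+\,\phi(Xs)\,ds=O(1),\qquad \int V\phi(1-\phi)\,dx=O(\Sigma).$$

Since $AX/\Sigma\to\infty$, the monotone functions $\phi(Xs)$ converge in $L^1$ to the indicator of an interval $[0,r]$ with $0\le r<\infty$.

The first term of Eq. (14) is at least $\Sigma^{-1}\int\sqrt{V\phi(1-\phi)}\,|\phi'|\,dx$. Also, $\int_0^1\sqrt{t(1-t)}\,dt=\pi/8$. Its lower limit is thus at least $1$ if $r>0$. It is still positive if $r=0$, because $m\ge1/3$. Equation (15) therefore excludes $r=0$, and in the limit gives

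$$1+\tfrac12(r^3-3\theta r)\le\min\{0,\,1-\theta^{3/2}\}.$$

The left side has its unique minimum $1-\theta^{3/2}$ at $r=\sqrt\theta$. Hence $\theta\ge1$ and $c\sim\sqrt\theta X/R$. By Eq. (12), $\phi\ge1-\eta$ on $[0,d]$.

The ordering in Lemma 1 covers $\theta<0$ and $\theta>2$. Thus, for large $a$ and every $p$, a minimizer either is in class I or is saturated on $[0,d]$.

We next apply Lemma 5 to the saturated minimizers. In case (c),

$$\frac{\Omega_p[\phi]-\Omega_p[1]}{\kappa}=\int_0^{\kappa R}\left[\tfrac12\Phi'^2+\tfrac12V_\kappa(1-\Phi^2)-P(1-\Phi)\right]d\xi+o(1).$$

The lower limit is at least $J_P(N)$, since the potential terms contribute only $O(\eta\kappa^2)$ beyond $\ell+\epsilon$. Each $\Phi_{N'}$ is an admissible competitor whose energy tends to $J_P(N')$. Hence $N$ minimizes $J_P$. Including cases (a) and (b), there are two possibilities:

- The minimizer is in class II, with $n\ge N_+-o(1)$ and $P\ge P_*-o(1)$.
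- The minimizer is in class III, with $n\le N_-+o(1)$ and $P\le P_*+o(1)$. Here $\bar\ell$ is fixed between the value of $\ell$ at $N_-$ and $\ell_0$.

For large $a$, the minimizers thus fall into three types, separated by gaps in $m$ or $n$. The set of $p$ at which a given type occurs is therefore closed. By Lemma 1, the types appear in the order III, II, I as $p$ increases. Types III and I occur for very negative and very positive $p$, and only type II occurs at $p=A/4$. By Lemmas 1 and 3, each type has at most one member at a given $p$.

It follows that the minimizer is unique except at exactly two values of $p$, where there are two minimizers. Elsewhere its mean varies continuously. Hence $\mathcal B$ consists of exactly two intervals.

Where types II and III coexist, $P\to P_*$ and $n\to N_\pm$. This gives $c_3$ and $c_4$. Where types I and II coexist, $\theta\to1$, which gives $c_2\sim X/R$. For the class I profile, Eq. (6) gives $\ln\phi=-4p+O(1)$ uniformly. Therefore $\ln c_1\sim-2A$. ∎

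# 4 Summary and Discussion

We have determined the asymptotic phase diagram of the PH model at fast rotation. Every fixed composition is eventually stabilized, which proves the suppression of bands reported in Ref. [6] for sufficiently large $a$. However, no rotation frequency removes banding for all compositions. It survives in two intervals which retreat towards the pure materials.

The two intervals have different band structures. In the first, segments with a sand core of radius $X$ alternate with segments of almost pure glass. In the second, the sand core is continuous, and a thick glass layer at the wall alternates with a thin mixed layer.

The theorems also establish a broad metastable regime. For $\Lambda^{-1/2}\ll c\ll\Lambda^{-1/6}$, every core profile is linearly stable, although bands have lower free energy in a long drum.

For $b<1$, there is no banding at small $a$ (Appendix A.2). Theorem 1 then shows that the instability is re-entrant for all compositions close enough to $0$ or $1$, at any radius. Appendix A.2 proves the same for the equal mixture of PH.

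Several questions remain open. We have no explicit value for the drive beyond which the theorems apply, and we do not know how the two intervals evolve at moderate $a$. Theorem 1 does not cover asymmetric or nonmonotone profiles, or the range between cases (i) and (ii). Theorem 2 has no such restrictions, but it concerns equilibrium and not the rate of coarsening. Finally, the model omits the bulk flows emphasized in Ref. [5]. A search for the sand-rich interval would be a direct experimental test of it.

# Appendix A

## A.1 Proof of Lemma 2

With $t=\xi^3$, the defining equations give

$$u=1-\frac t6+\frac{t^2}{180}-\frac{t^3}{12960}+\frac{t^4}{1710720}-\cdots,$$

$$\frac{v'}{\xi}=1-\frac t8+\frac{t^2}{280}-\frac{t^3}{22400}+\frac{t^4}{3203200}-\cdots.$$

For $t\le12$, these series alternate with decreasing tails. They give $u<0$ at $t=8$, $v'>0$ for $0<t\le8$, and $v'<0$ at $t=12$. Hence $\ell_0<2<\ell_1<12^{1/3}$. On $(0,\ell_1]$ we likewise have $v>0$ and

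$$-u'\ge\xi^2\left(\tfrac12-\tfrac t{30}\right)>0,\qquad Y:=uv'-u'v=\int_0^\xi u\ge\xi\left(1-\tfrac t{24}\right)>0.$$

*Thin layers.* If $\Phi(0)>0$, then $\Phi=\Phi(0)u+Pv$ on $[0,\ell]$. This expression has negative slope at $\ell_1$, so $\ell<\ell_1$. The conditions $\Phi(\ell)=1$ and $\Phi'(\ell)=0$ give

$$\Phi=\frac{v'(\ell)u-u'(\ell)v}{Y(\ell)},\qquad P=-\frac{u'(\ell)}{Y(\ell)}.$$

Thus $\ell-P=Y(\ell)^{-1}\int_0^\ell Y>0$. Differentiation yields

$$\frac{dP}{d\ell}=\frac{(\ell-P)\,u(\ell)}{Y(\ell)},\qquad \partial_\ell\Phi=\frac{\ell-P}{Y(\ell)}\,[u(\ell)v-v(\ell)u].$$

The last expression is negative for $\xi<\ell$, since $(u/v)'=-Y/v^2<0$. The family therefore decreases from $\Phi\equiv1$ to $v/v(\ell_1)$, and $N$ increases with $\ell$. The sign of $dP/d\ell$ changes only at $\ell_0$.

Explicitly, $N=\ell-v'(\ell)-P\int_0^\ell v$. Summing the series by hand gives $N_0\approx0.73$ and $N_1\approx1.20$. These decimal values are not used in the proofs.

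*Thick layers.* Otherwise, $\Phi(\tau)=\Phi'(\tau)=0$ at the point $\tau\ge0$ where $\Phi$ leaves zero. Then $P>0$, and $\Phi/P$ is determined by $\tau$. The slope obeys $w''+\xi w=-\Phi<0$. It must therefore return to zero, and it changes sign at its first zero. This zero is $\ell$, and $\Phi(\ell)=1$ fixes $P$. The case $\tau=0$ is the endpoint of the thin family.

Integrating $(\frac12\Phi'^2+\frac12\xi\Phi^2-P\Phi)'=\frac12\Phi^2$ gives

$$2P=\ell-\int_\tau^\ell\Phi^2\,d\xi=\int_0^\infty(1-\Phi^2)\,d\xi\ge N\ge\tau.$$

In particular $\Phi''(\ell^-)=P-\ell<0$, so the layer depends smoothly on $\tau$. The derivative $f=\partial_\tau\Phi$ satisfies

$$f''+\xi f=dP/d\tau,\qquad f(\tau)=f(\ell)=0,\qquad f'(\tau)=-P<0.$$

Since $w$ is a positive strict supersolution, $-\partial_\xi^2-\xi$ obeys the maximum principle on $(\tau,\ell)$. Thus $f$ has the sign of $-dP/d\tau$. We conclude that $f<0$ and $dP/d\tau>0$. Both $N$ and $P$ therefore increase to infinity. This proves (i)–(iii).

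For (iv), differentiate $J_P$ along either branch and integrate by parts. The boundary terms vanish, and Eq. (8) leaves $dJ_P/dN=\Pi(N)-P$. ∎

## A.2 The Drum Simulated by Puri and Hayakawa

*Slow rotation.* Split a trial function into its mean and fluctuating parts. The function $V$ has mean $2A/3$ and variance $4A^2/45$. By the Poincaré inequality, $-\partial_x^2+1-b-V$ is positive on $[0,R]$ if

$$\left(1-b-\tfrac23A\right)\left(\frac{\pi^2}{R^2}+1-b-A\right)>\frac{4A^2}{45},$$

with both factors positive. Then $\Omega_p$ is strictly convex, all core profiles are stable, and $\mathcal B$ is empty. This holds at small $a$ whenever $b<1$. For the PH values $b=0.9$ and $R=4$, it holds for $a\le0.009$.

*Intermediate rotation.* Take these values with $a=0.03$ and $c=1/2$. In the variable $s=x/R$, the function $\psi=2\phi-1$ has zero mean and obeys

$$-\psi''+16(\tanh^{-1}\psi-0.9\psi)-7.68(1-s^2)(1+\psi)=\text{const}.$$

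Put $S=\int_0^1\psi^2$ and $D=\int_0^1\psi'^2$. Multiply by $\psi$, and use $\psi\tanh^{-1}\psi\ge\psi^2+\psi^4/3$ and $\|s^2-\frac13\|^2=4/45$. This gives

$$D+1.6S+\tfrac{16}3S^2\le7.68\int_0^1(1-s^2)\psi^2\,ds+2.29\sqrt S.$$

Write $\psi=\rho e+\chi$, where $e=\sqrt2\cos\pi s$ and $\chi$ is orthogonal to $1$ and $e$. Then $E:=D-\pi^2S\ge3\pi^2\|\chi\|^2$. We also have

$$\int s^2e^2=\frac13+\frac1{2\pi^2},\qquad \int s^4e^2=\frac15+\frac1{\pi^2}-\frac3{2\pi^4},\qquad \left(\int s^2e\right)^2=\frac8{\pi^4}.$$

The part of $s^2e$ orthogonal to $1$ and $e$ therefore has norm less than $0.24$. Hence

$$\int(1-s^2)\psi^2\le0.617\rho^2+0.48|\rho|\,\|\chi\|+\|\chi\|^2\le0.65S+2.1\|\chi\|^2.$$

Substitution gives

$$0.45E+6.47S+\tfrac{16}3S^2\le2.29\sqrt S.$$

It follows that $\sqrt S<0.326$ and $D\le5.09\sqrt S-4.5S<1.2$. For a zero-mean function on $[0,1]$, we have $\max\psi^2\le D/3<0.4$. The constant trial function now yields

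$$\lambda\le\int_0^1\frac{ds}{1-\psi^2}-b-\tfrac23A\le1+\frac S{0.6}-1.22<-0.04.$$

Every core profile with $c=1/2$ is thus linearly unstable for $L\ge32$, which includes the length $L=128$ used by PH. By Lemma 1, $1/2\in\mathcal B$. Theorems 1 and 2 restore stability at large $a$, which proves statement (c) of the Introduction.

# References

[1] O. Zik, D. Levine, S. G. Lipson, S. Shtrikman and J. Stavans, Phys. Rev. Lett. **73**, 644 (1994).

[2] K. M. Hill and J. Kakalios, Phys. Rev. E **49**, R3610 (1994).

[3] G. Juarez, J. M. Ottino and R. M. Lueptow, Phys. Rev. E **78**, 031306 (2008); G. Juarez, R. M. Lueptow and J. M. Ottino, Phys. Rev. E **81**, 012301 (2010).

[4] I. S. Aranson and L. S. Tsimring, Phys. Rev. Lett. **82**, 4643 (1999).

[5] U. D'Ortona, R. M. Lueptow and N. Thomas, arXiv:2610.18885 (2026).

[6] S. Puri and H. Hayakawa, cond-mat/9901260; Physica A **290**, 218 (2001).

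[7] S. Puri and H. Hayakawa, Physica A **270**, 115 (1999); Adv. Complex Syst. **4**, 469 (2001).

[8] S. Mechkov, M. Rauscher and S. Dietrich, arXiv:0711.3807 (2007).

[9] J. W. Cahn, J. Chem. Phys. **66**, 3667 (1977).

[10] M. Müller, K. Binder and E. V. Albano, Physica A **279**, 188 (2000).

[11] J. F. Blowey and C. M. Elliott, Eur. J. Appl. Math. **2**, 233 (1991).

[12] L. Modica, Arch. Rational Mech. Anal. **98**, 123 (1987).

[13] B. Kawohl, *Rearrangements and Convexity of Level Sets in PDE*, Lecture Notes in Mathematics 1150 (Springer, 1985).
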